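\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\a{\alpha}
\def\e{\epsilon}
\def\d{\delta}
\def\H{{\cal H}}
\def\E{{\cal E}}
\def\A{{\cal A}}
\def\I{{\cal I}}
\def\M{{\bf M}}
\def\ex{\operatorname{ex}}
\def\tr{\operatorname{tr}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\nd{\noindent\textbf{Proof. }}
\def\qed{\hfill$\Box$\bigskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\begin{center}{\Large\textbf{Size minimality for unions of two planes: the sharp angle}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.8cm
\centerline{\large\textbf{Abstract.}}
\medskip

We determine which sums of two oriented 2-planes in $\R^n$ minimize size, that is, area counted without multiplicity, among all integral currents with the same boundary. They are exactly the pairs of complex lines making an angle of at least $\pi/3$. This follows from a sharp inequality, which also answers the question for every concave cost of the multiplicity. For Almgren minimality, Morgan conjectured that the union of two planes is minimal when the sum of its characteristic angles is at least $120^\circ$. We prove this with $129^\circ$ in place of $120^\circ$, and with $120^\circ$ for piecewise affine deformations whose odd part is orientable.

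\bigskip
\textbf{AMS classification.} 49Q15, 49Q20, 49Q05, 28A75

\bigskip
\textbf{Key words.} Plateau's problem, Size minimizing currents, Minimal cones, Unions of planes, Angle criterion, Harmonic maps, Compensated integrability

\tableofcontents

\section{Introduction}

The singular points of soap films are modelled on minimal cones. In $\R^3$ there are three such cones of dimension 2, and Taylor \cite{Ta} proved that they describe the local structure of every film. David \cite{Da09,Da10} extended the local description to 2-dimensional minimal sets in $\R^n$, but the list of cones is not known for any $n\ge4$. The simplest candidate that does not fit in $\R^3$ is the union of two planes meeting only at the origin. Its shape is given by two characteristic angles $\a_1\le\a_2$, and one wants to know for which angles it is minimal.

Two notions of minimality are in use for this question. A set is \emph{Almgren minimal} \cite{Al76} if no compactly supported Lipschitz deformation decreases its measure. An integral current is \emph{size minimizing} \cite{Mo89,D03} if its area, counted without multiplicity, is least among all integral currents with the same boundary. For a pair of planes the second property is the stronger one. Its competitors include the deformations, but also surfaces of any other topological type, for instance those in which a neck replaces the double point.

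Let us recall what is known. When area is counted with multiplicity, the answer is classical. Morgan \cite{Mo82} showed that the sum of two oriented 2-planes minimizes mass exactly when $\a_1=\a_2$, which means that both are complex lines for one orthogonal complex structure. Nance \cite{Na} and Lawlor \cite{La89} treated all dimensions. Without multiplicity there is a further way to save area, namely to pinch the two planes together along a disk. Lawlor \cite{La94} showed that this succeeds when $\a_1+\a_2<\frac{2\pi}3$. Morgan \cite{Mo93} conjectured that the union is Almgren minimal in all other cases.

In the positive direction, orthogonal planes are minimal in both senses, by a projection argument. Liang proved that almost orthogonal planes are Almgren minimal \cite{2p} and topologically minimal \cite{topo}. In \cite{Li18} she extended this to unions of two cones satisfying uniqueness and stability conditions. These proofs use compactness, and give no value for the angle. We know of no earlier proof that a non orthogonal pair of planes minimizes size.

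Our main theorem settles the problem for size. It covers at the same time every concave cost $\omega$ of the multiplicity (Definition \ref{cost}).

\begin{thm}[the angle criterion for size]\label{main}
Let $P^1$ and $P^2$ be two oriented 2-planes through the origin of $\R^n$, distinct as sets, with characteristic angles $\a_1\le\a_2$. Then $P^1+P^2$ is size minimizing if and only if
\be \a_1=\a_2\ge\frac\pi3.\ee
More generally, for every cost $\omega$, the sum $P^1+P^2$ is $\omega$-minimizing if and only if $\a_1=\a_2$ and $2\cos\a_1\le\omega(2)$.
\end{thm}

The sufficiency comes from the following inequality.

\begin{thm}\label{ineq}
Suppose that $\a_1=\a_2=\a\in(0,\frac\pi2]$. Let $T$ be an integral current with compact support and with the same boundary as the part of $P^1+P^2$ in the unit ball. Denote by $T_{\rm odd}$ and $T_{\rm even}$ the sets where its multiplicity is odd, and even but not zero. Then
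\be\label{weighted} \H^2(T_{\rm odd})+2\cos\a\;\H^2(T_{\rm even})\ge2\pi.\ee
The constant $2\cos\a$ cannot be decreased.
\end{thm}

The method also applies when the two angles differ. There it gives the following part of Morgan's conjecture.

\begin{thm}[Almgren minimality]\label{alm}
Let $E=P^1\cup P^2$ be the union of two unoriented 2-planes through the origin, with characteristic angles $\a_1\le\a_2\le\frac\pi2$.

$1^\circ$ If $9\cos\a_1+5\cos\a_2\le7$, then $E$ is Almgren minimal. This holds in particular when $\a_1+\a_2\ge\frac\pi2+\arccos\frac79\approx128.94^\circ$.

$2^\circ$ Suppose only that $\a_1+\a_2\ge\frac{2\pi}3$. Let $\varphi$ be a piecewise affine deformation, and let $S$ be the 2-dimensional polyhedral set of points covered an odd number of times by $\varphi|_E$. If $S$ can be oriented so as to become an integral cycle of multiplicity one, then $\varphi$ does not decrease the measure of $E$.
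\end{thm}

\begin{rem}
$1^\circ$ For size, the necessity in Theorem \ref{main} is due to Morgan \cite{Mo82} and Lawlor \cite{La94}. The new statement is that there is no other obstruction.

$2^\circ$ For $\omega(k)=|k|^\gamma$, $0<\gamma\le1$, the condition reads $\cos\a_1\le2^{\gamma-1}$. It interpolates between size and mass.

$3^\circ$ Theorem \ref{alm} falls short of Morgan's conjecture. It leaves undecided some pairs with $\a_1\ne\a_2$ and $120^\circ\le\a_1+\a_2<129^\circ$. Section 8 explains where the loss occurs.
\end{rem}

A calibration bounds the mass of a competitor and not its size, so a different tool is needed. The proof uses neither the existence nor the regularity of minimizers. It has four ingredients.

$1^\circ$ \emph{The odd part and its holes.} The faces of odd multiplicity of a competitor form a surface $\Sigma$ with two planar ends, which need not be orientable. Its projection to the plane that bisects $P^1$ and $P^2$ may have holes. The other faces must cover these holes. So it is enough to bound the area that $\Sigma$ saves by the area of its holes. Reduction modulo 2 was used to control overlaps by Liang \cite{YXY} and by Huang, Liang and Zhang \cite{HLZ}.

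$2^\circ$ \emph{Harmonic replacement.} The area of $\Sigma$ is half the sum of the Dirichlet integrals of its coordinates. We compare each coordinate with the harmonic function on $\Sigma$ that has the same growth at the ends. Harmonic extensions on annuli already appear in \cite{2p}; here they are taken on the whole competitor.

$3^\circ$ \emph{The multiplicity of harmonic maps.} A harmonic map from $\Sigma$ to the plane pushes its energy forward to a divergence free field of positive matrices, whose determinant dominates the square of the multiplicity. This gives an upper bound for the area of the map. For maps with holes it improves the usual comparison of area and energy by a factor 2, and this factor is what makes the result sharp. The determinant identity behind it is a planar case of Serre's compensated integrability \cite{Se}. Projected stress tensors of varifolds are used in a related way in work on the Michael--Simon inequality, see for example \cite{FT}.

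$4^\circ$ \emph{Return to the competitor.} An identity for $2\times2$ determinants transfers the bound from the harmonic map to the projection of $\Sigma$. The error is paid exactly by the Dirichlet distance between the two.

These steps occupy Sections 3 to 6. The three theorems are proved in Section 7.

\section{Definitions and preliminaries}

\subsection{Some useful notation}

$B_r$ is the open ball of radius $r$ centered at the origin;

$\H^2$ is the 2-dimensional Hausdorff measure, and $|K|$ is the area of a set $K\subset\R^2$;

$e_1,e_2$ is the standard basis of $\R^2$, and $I$ is the identity matrix;

for a map $\Phi=(g_1,g_2)$ from a surface to $\R^2$, $J\Phi=|dg_1\wedge dg_2|$ is its unsigned Jacobian.

All Dirichlet integrals and integrals of Jacobians depend only on the conformal structure of the surface. We may and do assume that $n\ge4$.

\subsection{Minimal sets and size minimizing currents}

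\begin{defn}
A deformation is a Lipschitz map $\varphi:\R^n\to\R^n$ such that, for some $r$, $\varphi(B_r)\subset B_r$ and $\varphi=id$ outside $B_r$. A closed set $E$ of locally finite measure is Almgren minimal if $\H^2(\varphi(E\cap B_r))\ge\H^2(E\cap B_r)$ for all such $\varphi$ and $r$.
\end{defn}

In $\R^n$ this is equivalent to the definition by homotopies used in \cite{Li18}.

\begin{defn}\label{cost}
A cost is an even subadditive function $\omega:\Z\to[0,\infty)$, nondecreasing on the positive integers, with $\omega(0)=0$ and $\omega(1)=1$. For a 2-dimensional integral current $T$ with multiplicity $\theta$, set $\M_\omega(T)=\int\omega(\theta)\,d\H^2$. We say that $P^1+P^2$ is $\omega$-minimizing if $\M_\omega(T)\ge2\pi r^2$ whenever $T$ has compact support and $\partial T=\partial((P^1+P^2)\llcorner B_r)$. It is size minimizing if this holds for the cost equal to 1 on all nonzero integers.
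\end{defn}

By homogeneity the value of $r$ does not matter. Subadditivity gives $\M_\omega\le\M$, where $\M$ is the mass.

\subsection{Pairs of planes}

Given two oriented 2-planes through the origin, there are angles $0\le\a_1\le\a_2\le\pi-\a_1$, and orthonormal coordinates $(x_1,x_2,y_1,y_2,\dots)$, such that $P^1$ and $P^2$ are the oriented images of the isometries
\be\label{planes} \zeta\in\R^2\longmapsto(a_1\zeta_1,\ a_2\zeta_2,\ \pm b_1\zeta_1,\ \pm b_2\zeta_2,\ 0,\dots,0),\qquad a_j=\cos\frac{\a_j}2,\quad b_j=\sin\frac{\a_j}2.\ee
The sign is $+$ for $P^1$ and $-$ for $P^2$. These are the characteristic angles. Reversing the orientation of one plane changes $\a_2$ into $\pi-\a_2$. For unoriented planes we choose the orientations so that $\a_2\le\frac\pi2$.

From now on, except in the proof of necessity, we assume that $0<\a_1\le\a_2\le\frac\pi2$.

\subsection{Reduction to polyhedral competitors}

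We use chains with coefficients in a finite normed group $G$, with two marked elements $g^1,g^2$. There are two cases:

(a) $G=\Z_4$, with $|\pm1|=1$ and $|2|=m$ for some $m\in(0,2]$, and $g^1=g^2=1$;

(b) $G=\Z_2\times\Z_2$, with all nonzero elements of norm 1, and $g^1=(1,0)$, $g^2=(0,1)$.

In both cases there is a homomorphism $G\to\Z_2$ that sends $g^1$ and $g^2$ to 1. The elements sent to 1 are called odd, and they have norm 1. Set $m_\pm=|g^1\pm g^2|$. Thus $(m_+,m_-)=(m,0)$ in case (a), and $(m_+,m_-)=(1,1)$ in case (b).

We need the following facts about flat $G$-chains \cite{Fl,Wh,D12}. They are the completion of the polyhedral chains for the flat norm, which for a polyhedral chain $A$ is the infimum of $\M(R)+\M(U)$ over polyhedral decompositions $A=R+\partial U$. Every flat chain of finite mass is a flat limit of polyhedral chains whose masses converge to its mass. Integral currents reduced modulo 4, and Lipschitz images of rectifiable chains, are rectifiable flat chains. The mass of a rectifiable chain with coefficient $\theta$ is $\int|\theta|\,d\H^2$.

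Set $C=g^1P^1+g^2P^2$. A \emph{polyhedral competitor} is a chain $T=C+W$, where $W$ is a polyhedral cycle with compact support. Its \emph{excess} is
\be \ex(T)=\M(T\llcorner B_R)-2\pi R^2,\qquad R\mbox{ large}.\ee

\begin{lem}\label{red}
Suppose that every polyhedral competitor has nonnegative excess. Then $\M(T)\ge2\pi r^2$ for every rectifiable $G$-chain $T$ with compact support such that $\partial T=\partial(C\llcorner B_r)$.
\end{lem}

\nd Let $Z$ be the part of $C$ carried by two squares, one in each plane, that contain the disks $P^i\cap B_r$. Set $T'=T+Z-C\llcorner B_r$. Then $\partial T'=\partial Z$ and $\M(T')\le\M(T)+\M(Z)-2\pi r^2$. So it is enough to prove that $\M(T')\ge\M(Z)$.

Take polyhedral chains $T_k\to T'$ with $\M(T_k)\to\M(T')$. The polyhedral cycles $\partial T_k-\partial Z$ tend to 0 in flat norm. Hence $\partial T_k-\partial Z=R_k+\partial U_k$, with $R_k,U_k$ polyhedral and $\M(R_k)+\M(U_k)\to0$. The 1-chain $R_k$ is a cycle. Each connected component of its support has diameter at most $\M(R_k)/\gamma$, where $\gamma$ is the least norm of a nonzero element of $G$. We take the cone over each component from one of its points, and get a polyhedral chain $V_k$ with $\partial V_k=R_k$ and $\M(V_k)\le\M(R_k)^2/\gamma$.

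Now $W_k=T_k-U_k-V_k-Z$ is a polyhedral cycle, so
$$0\le\ex(C+W_k)\le\M(T_k)+\M(U_k)+\M(V_k)-\M(Z).$$
Let $k\to\infty$.\qed

\section{The odd part of a competitor and its holes}

Fix a polyhedral competitor $T$. Outside two large squares, one in each plane, $T$ consists of the exteriors of these squares. Triangulate the rest of $T$, so that each triangle carries a constant nonzero coefficient.

The triangles with odd coefficient, together with the two exteriors, form a cycle modulo 2. Hence each edge belongs to an even number of these faces. Along each edge we group the faces in pairs, and we glue the two faces of each pair. Around a vertex the corners then form disjoint cycles, and we give each cycle its own copy of the vertex. The result is a surface without boundary. Let $\Sigma$ be the union of those of its components that contain one of the two exteriors. It has one or two components, and it need not be orientable.

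The natural map $f:\Sigma\to\R^n$ is an isometry on each face. So $\Sigma$ has a flat metric with finitely many conical points, and hence a conformal structure. We parametrize the $i$-th end of $\Sigma$ by the variable $\zeta$ of \eqref{planes}. For $R$ large, denote by $\Sigma_R$ the compact surface obtained by removing $\{|\zeta|>R\}$ from both ends, and set
\be \ex(\Sigma)=\mbox{Area}(\Sigma_R)-2\pi R^2.\ee
Let $T_0$ be the part of $T$ carried by the triangles that are not used in $\Sigma$. Since odd elements have norm 1,
\be\label{split} \ex(T)=\ex(\Sigma)+\M(T_0).\ee

Consider the orthogonal projections $\pi^+=(x_1,x_2)$ and $\pi^-=(x_1,y_2)$. They are proper on the support of $T$. The \emph{holes} of $\Sigma$ are the bounded open sets
\be K^\pm=\R^2\setminus\pi^\pm(f(\Sigma)).\ee

\begin{lem}\label{excl}
For all but finitely many $s$, the line $\{s\}\times\R$ meets at most one of $K^+$ and $K^-$.
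\end{lem}

\nd Suppose that $s$ is not the value of $x_1$ at a vertex. Then $\{x_1\circ f=s\}$ is a 1-dimensional manifold, closed in $\Sigma$, with four ends. Denote by $(i,\pm)$ the end on which $\zeta_2\to\pm\infty$ in the $i$-th end of $\Sigma$. The four ends are joined in pairs by two curves.

Suppose that $\{s\}\times\R$ meets $K^+$. Then $x_2$ omits a value on the level set. As $x_2\to\pm\infty$ at $(i,\pm)$, the end $(1,+)$ must be joined to $(2,+)$. Along this curve $y_2$ goes from $+\infty$ to $-\infty$, so it takes every value. Hence $\{s\}\times\R$ does not meet $K^-$.\qed

\begin{pro}\label{cover}
We have $\ex(T)\ge\ex(\Sigma)+m_+|K^+|+m_-|K^-|$.
\end{pro}

\nd A 2-cycle with compact support in the plane vanishes. Hence $\pi^\pm_\sharp T=\pi^\pm_\sharp C$, which is the plane with coefficient $g^1\pm g^2$. So for almost every $z\in\R^2$, the coefficients of $T$ at the points above $z$, taken with suitable signs, add up to $g^1\pm g^2$. The sum of their norms is then at least $m_\pm$. If $z\in K^\pm$, all these points lie in $T_0$. Since $\pi^\pm$ is 1-Lipschitz, the area formula shows that the part of $T_0$ above $K^\pm$ has mass at least $m_\pm|K^\pm|$.

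By Lemma \ref{excl}, the parts of $T_0$ above $K^+$ and above $K^-$ can only meet in finitely many hyperplanes $\{x_1=s\}$. These hyperplanes project to null sets, so we may remove them beforehand. We add the two estimates and use \eqref{split}.\qed

\section{Harmonic functions on a surface with two ends}

In Sections 4 to 6 we use only the conformal structure of $\Sigma$ and the coordinates $\zeta$ on its ends. Adding one point to each end, with local coordinate $\zeta/|\zeta|^2$, we get a closed surface $\hat\Sigma$.

\subsection{Relative energy}

\begin{defn}
Let $\lambda=(\lambda_1,\lambda_2)\in\R^2\times\R^2$. A continuous function $g\in W^{1,2}_{loc}(\Sigma)$ is admissible of type $\lambda$ if, on the $i$-th end, $g-\lambda_i\cdot\zeta$ is bounded and harmonic for $|\zeta|$ large.
\end{defn}

The coordinates of $f$ are admissible. On the $i$-th end an admissible function has an expansion
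\be\label{exp} g=\lambda_i\cdot\zeta+\mbox{const}+\frac{d_i\cdot\zeta}{|\zeta|^2}+O(|\zeta|^{-2}),\qquad d_i\in\R^2,\ee
which can be differentiated. Set $D(g)=\lambda_1\cdot d_1+\lambda_2\cdot d_2$, and define the \emph{relative energy}
\be \E(g)=\lim_{R\to\infty}\Big[\int_{\Sigma_R}|\nabla g|^2-\pi R^2(|\lambda_1|^2+|\lambda_2|^2)\Big]-2\pi D(g).\ee
The limit exists because $\nabla g-\lambda_i$ is $O(|\zeta|^{-2})$ and has mean zero on large circles. The functional $\E$ is a quadratic form. On functions of type 0 it is the Dirichlet integral.

\begin{lem}\label{harm}
For each $\lambda$ there is a harmonic admissible function $h_\lambda$ of type $\lambda$, unique up to a locally constant function. Every admissible $g$ of type $\lambda$ satisfies
\be\label{pyth} \E(g)=\E(h_\lambda)+\int_\Sigma|\nabla(g-h_\lambda)|^2.\ee
\end{lem}

\nd Take a smooth $g_0$ equal to $\lambda_i\cdot\zeta$ far out on the $i$-th end. Then $\Delta g_0$ has compact support, and its integral on each component is zero. So there is a smooth $\psi$ on $\hat\Sigma$ with $\Delta\psi=-\Delta g_0$, and we set $h_\lambda=g_0+\psi$. Uniqueness follows from the maximum principle on $\hat\Sigma$.

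Set $u=g-h_\lambda$, which has type 0. By Green's formula and \eqref{exp},
$$\int_{\Sigma_R}\langle\nabla h_\lambda,\nabla u\rangle=\sum_{i}\int_{|\zeta|=R}u\,\partial_rh_\lambda\longrightarrow\pi\sum_i\lambda_i\cdot d_i(u).$$
This cancels the cross term coming from $D$, and \eqref{pyth} follows.\qed

We call $h_\lambda$ the \emph{harmonic replacement} of $g$. The function $q(\lambda)=\E(h_\lambda)$ is a quadratic form on $\R^2\times\R^2$. It may take negative values.

\subsection{Relative area and multiplicity}

Let $\Phi=(g_1,g_2)$ be a pair of admissible functions. We call $\Phi$ a \emph{$k$-map}, $k=1$ or 2, if its linear part is an orthogonal matrix on $k$ of the two ends, and is zero on the other end when $k=1$. Set $\E(\Phi)=\E(g_1)+\E(g_2)$ and $D(\Phi)=D(g_1)+D(g_2)$, and define the \emph{relative area}
\be\label{area} \A(\Phi)=\lim_{R\to\infty}\Big[\int_{\Sigma_R}J\Phi-k\pi R^2\Big]-\pi D(\Phi).\ee
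On each end $|\nabla\Phi|^2-2J\Phi=O(|\zeta|^{-4})$. Hence the limit exists, and
\be\label{triv} \E(\Phi)-2\A(\Phi)=\int_\Sigma\big(|\nabla\Phi|^2-2J\Phi\big)\ge0.\ee
Denote by $N_\Phi(z)$ the number of points of $\Phi^{-1}(z)$.

\begin{lem}\label{mult}
Let $\Phi$ be a $k$-map which is either smooth, or affine on each face. Then $N_\Phi=k$ outside a bounded set, $N_\Phi\equiv k$ modulo 2 almost everywhere, and
\be \A(\Phi)=\int_{\R^2}(N_\Phi-k).\ee
\end{lem}

\nd Consider an end with orthogonal linear part. For $R$ large, $\Phi$ maps $\{|\zeta|>R\}$ diffeomorphically onto the exterior of a Jordan domain $\Omega_R$. After composing with an isometry we may suppose that $\Phi=\zeta+L\zeta/|\zeta|^2+O(|\zeta|^{-2})$ for some matrix $L$. Then $|\Omega_R|=\pi R^2+\pi\tr L+o(1)$, and $\tr L$ is the contribution of this end to $D(\Phi)$. On an end with linear part zero, $\Phi$ extends smoothly to the added point, and $\int_{|\zeta|>R}J\Phi\to0$.

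Thus $N_\Phi=k$ outside a bounded set. By the area formula,
$$\int_{\R^2}(N_\Phi-k)=\int_{\Sigma_R}J\Phi-\sum|\Omega_R|+o(1),$$
where the sum is over the $k$ ends of the first kind. This tends to $\A(\Phi)$. Finally $\Phi$, extended to the added point if $k=1$, is a proper map from a surface without boundary to $\R^2$. Its degree modulo 2 is $k$, which gives the parity of $N_\Phi$.\qed

Set
\be q_j^\pm=q(e_j,\pm e_j),\qquad j=1,2.\ee

\begin{cor}\label{pos}
We have $q_1^++q_1^-+q_2^++q_2^-\ge0$.
\end{cor}

\nd The map $\Phi=(h_{(e_1,0)},h_{(e_2,0)})$ is a smooth 1-map. So $N_\Phi$ is odd, and in particular at least 1, almost everywhere. By \eqref{triv} and Lemma \ref{mult}, $q(e_1,0)+q(e_2,0)=\E(\Phi)\ge2\A(\Phi)\ge0$. Similarly $q(0,e_1)+q(0,e_2)\ge0$. We conclude by the parallelogram identity $q_j^++q_j^-=2q(e_j,0)+2q(0,e_j)$.\qed

\section{The multiplicity of harmonic maps}

By \eqref{triv}, every 2-map satisfies $\A\le\frac12\E$. For harmonic maps we now prove that $\A\le\E$. This is a real gain when $\E$ is negative, which is the only case in which area can be saved.

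\begin{pro}\label{key}
Let $\Phi=(g_1,g_2)$ be a 2-map whose components are harmonic on $\Sigma$. Then
\be\label{keyeq} \E(\Phi)\ge\frac12\int_{\R^2}(N_\Phi^2-4)\ge\A(\Phi).\ee
\end{pro}

\nd Write $N=N_\Phi$. Since $\Phi$ is proper, the formula
\be \int\chi\,d\sigma_{jl}=\int_\Sigma\chi(\Phi)\,\langle\nabla g_j,\nabla g_l\rangle,\qquad\chi\in C_c(\R^2),\ee
defines a locally finite measure $\sigma$ on $\R^2$, with values in the positive semidefinite symmetric matrices. It has four properties.

$1^\circ$ It is divergence free. Indeed, for $\chi$ smooth with compact support,
$$\sum_l\int\partial_l\chi\,d\sigma_{jl}=\int_\Sigma\langle\nabla g_j,\nabla(\chi\circ\Phi)\rangle=0,$$
because $g_j$ is harmonic.

$2^\circ$ By the area formula $\sigma\ge\sigma_0\,dz$, where for each regular value $z$
$$\sigma_0(z)=\sum_{x\in\Phi^{-1}(z)}\frac{\nabla\Phi(x)\nabla\Phi(x)^T}{J\Phi(x)}.$$
Each term has determinant 1. On positive semidefinite $2\times2$ matrices the function $\sqrt{\det}$ is monotone, concave and homogeneous of degree 1. Hence $\sqrt{\det\sigma_0}\ge N$ almost everywhere.

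$3^\circ$ Outside a large disk, $\sigma=\sigma_0\,dz$ and the sum has two terms. Each of them is $I+O(|z|^{-2})$ and has determinant 1, so its trace is $2+O(|z|^{-4})$. Thus $\sigma_0=2I+O(|z|^{-2})$ and $\tr\sigma_0=4+O(|z|^{-4})$.

$4^\circ$ The measure $\tr\sigma-2N\,dz$ is the image under $\Phi$ of $|\nabla\Phi|^2-2J\Phi$. By \eqref{triv} and Lemma \ref{mult}, the finite signed measure $\tr\sigma-4\,dz$ has total integral $\E(\Phi)$.

Let $\rho\ge0$ be a smooth function with compact support and integral 1, and set $\tau=\rho*\sigma-2I$. This is a smooth, symmetric, divergence free matrix field. By $3^\circ$ and $4^\circ$, we have $\tau\in L^2$, $\tr\tau\in L^1$ and $\int\tr\tau=\E(\Phi)$. The Fourier transform $\hat\tau(\xi)$ is symmetric and annihilates $\xi$. So it is a multiple of $\xi^\perp\otimes\xi^\perp$, and $|\hat\tau|=|\tr\hat\tau|$. By Plancherel's theorem,
\be \int\det\tau=\frac12\int\big((\tr\tau)^2-|\tau|^2\big)=0.\ee
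Now $\det(\rho*\sigma)-4=2\tr\tau+\det\tau$. By $2^\circ$ and Jensen's inequality, $\sqrt{\det(\rho*\sigma)}\ge\rho*N$. Therefore
$$2\E(\Phi)=\int\big(\det(\rho*\sigma)-4\big)\ge\int\big((\rho*N)^2-4\big).$$
Let $\rho$ run through a standard sequence of mollifiers. The last integrands vanish outside a fixed disk, are at least $-4$, and converge almost everywhere to $N^2-4$. Fatou's lemma gives the first inequality in \eqref{keyeq}.

For the second one, recall that $N$ is even almost everywhere. Hence $N(N-2)\ge0$, that is, $N^2-4\ge2(N-2)$. We integrate and apply Lemma \ref{mult}.\qed

\begin{rem}
Let $\Sigma=\R^2\setminus\{0\}$, with end coordinates $\zeta$ and $\zeta/|\zeta|^2$, and let $\Phi=\zeta+\zeta/|\zeta|^2$. This map covers the exterior of the disk of radius 2 twice and misses the disk. Here $\E(\Phi)=\A(\Phi)=-8\pi$, so \eqref{keyeq} is sharp.
\end{rem}

\section{Measure estimates for holes}

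In this section $\Phi=(g_1,g_2)$ is a 2-map which is affine on each face, and $\Phi_0=(h_1,h_2)$ consists of the harmonic replacements of $g_1$ and $g_2$. Set
\be H=\R^2\setminus\Phi(\Sigma),\qquad Q=\E(\Phi_0),\qquad\e_j^2=\int_\Sigma|\nabla(g_j-h_j)|^2,\quad\e_j\ge0.\ee

\begin{pro}\label{hole}
For every $t\in[0,1)$,
\be\label{holeeq} Q+\frac{\e_1^2+\e_2^2+2t\e_1\e_2}{1-t^2}+\frac{4}{1+t}\,|H|\ge0.\ee
\end{pro}

\nd Set $\nu=1/(1-t)\ge1$, $\Psi=\Phi-\Phi_0$ and $\Phi_1=\Phi_0+\nu\Psi$. Then $\Phi_1$ is a 2-map, and \eqref{pyth} gives
\be\label{e1} \E(\Phi_1)=Q+\nu^2(\e_1^2+\e_2^2).\ee
For any $2\times2$ matrices $A$ and $B$, expanding both sides shows that
$$\nu\det(A+B)=(\nu-1)\det A+\det(A+\nu B)-\nu(\nu-1)\det B.$$
We apply this in local coordinates to $A=\nabla\Phi_0$ and $B=\nabla\Psi$, and take absolute values:
$$\nu J\Phi\le(\nu-1)J\Phi_0+J\Phi_1+\nu(\nu-1)J\Psi.$$
The maps $\Phi,\Phi_0,\Phi_1$ have the same linear parts, so $\nu D(\Phi)=(\nu-1)D(\Phi_0)+D(\Phi_1)$. Also $\int J\Psi\le\e_1\e_2$ by the Cauchy--Schwarz inequality. We integrate over $\Sigma_R$ and use \eqref{area}:
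\be\label{e2} \nu\A(\Phi)\le(\nu-1)\A(\Phi_0)+\A(\Phi_1)+\nu(\nu-1)\e_1\e_2.\ee

Let us estimate the three areas. Since $N_\Phi$ is even, it is at least 2 almost everywhere outside $H$. So $\A(\Phi)\ge-2|H|$ by Lemma \ref{mult}. Next, $\A(\Phi_0)\le Q$ by Proposition \ref{key}. Finally $\A(\Phi_1)\le\frac12\E(\Phi_1)$ by \eqref{triv}. With \eqref{e1} and \eqref{e2} this yields
$$0\le4\nu|H|+(2\nu-1)Q+\nu^2(\e_1^2+\e_2^2)+2\nu(\nu-1)\e_1\e_2.$$
Divide by $2\nu-1=\frac{1+t}{1-t}$ to get \eqref{holeeq}.\qed

\begin{cor}\label{weights}
Let $\theta,\beta>0$ and $0\le\d\le\min\{\theta,\beta\}$. Then
\be \d Q+\theta\e_1^2+\beta\e_2^2+\frac{4\d}{1+t}\,|H|\ge0,\qquad\mbox{where }t=\sqrt{\Big(1-\frac\d\theta\Big)\Big(1-\frac\d\beta\Big)}.\ee
\end{cor}

\nd This is clear for $\d=0$. For $\d>0$ we have $t<1$. Set
$$\mu=\frac{\d}{1-t^2}=\frac{\theta\beta}{\theta+\beta-\d}.$$
The numbers $\theta-\mu=\frac{\theta(\theta-\d)}{\theta+\beta-\d}$ and $\beta-\mu=\frac{\beta(\beta-\d)}{\theta+\beta-\d}$ are nonnegative, and their product is $\mu^2t^2$. Hence
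$$\theta\e_1^2+\beta\e_2^2\ge\mu(\e_1^2+\e_2^2+2t\e_1\e_2).$$
It remains to multiply \eqref{holeeq} by $\d$.\qed

\section{Conclusion}

\subsection{A lower bound for the excess}

Let $T$ be a polyhedral competitor, and let $\Sigma$ and $f$ be as in Section 3. Normalize the first four coordinates of $f$:
\be X_j=\frac{x_j\circ f}{a_j},\qquad Y_j=\frac{y_j\circ f}{b_j},\qquad j=1,2.\ee
By \eqref{planes}, $X_j$ has type $(e_j,e_j)$ and $Y_j$ has type $(e_j,-e_j)$. So
$$\Phi^+=(X_1,X_2)\qquad\mbox{and}\qquad\Phi^-=(X_1,Y_2)$$
are 2-maps. Their harmonic replacements have energies $Q^\pm=q_1^++q_2^\pm$. The sets $H^\pm=\R^2\setminus\Phi^\pm(\Sigma)$ satisfy
\be\label{KH} |K^+|=a_1a_2|H^+|,\qquad|K^-|=a_1b_2|H^-|.\ee
Denote by $\e,\e_+,\e_-$ the Dirichlet distances from $X_1,X_2,Y_2$ to their harmonic replacements.

The map $f$ is an isometry on each face, and it is linear on the ends. So the relative energies of its $n$ coordinates add up to $2\ex(\Sigma)$. The last $n-4$ coordinates have type 0, and hence nonnegative energy. Therefore
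\be\label{exI} 2\ex(\Sigma)\ge\I:=\sum_{j=1}^2\big(a_j^2\,\E(X_j)+b_j^2\,\E(Y_j)\big).\ee
Since $a_j^2+b_j^2=1$,
$$\sum_{j}(a_j^2q_j^++b_j^2q_j^-)=b_1^2(q_1^++q_1^-+q_2^++q_2^-)+(a_2^2-b_1^2)Q^++(b_2^2-b_1^2)Q^-.$$
By \eqref{pyth} and Corollary \ref{pos}, we obtain
\be\label{low} \I\ge(a_2^2-b_1^2)Q^++(b_2^2-b_1^2)Q^-+a_1^2\e^2+a_2^2\e_+^2+b_2^2\e_-^2.\ee
Both $a_2^2-b_1^2$ and $b_2^2-b_1^2$ are nonnegative, because $\a_1\le\a_2\le\frac\pi2$.

\begin{pro}\label{one}
We have
\be\label{oneplus} \I+4a_1a_2\cos\frac{\a_1+\a_2}2\;|H^+|\ge(b_2^2-b_1^2)Q^-\ee
and
\be\label{oneminus} \I+4a_1b_2\sin\frac{\a_2-\a_1}2\;|H^-|\ge(a_2^2-b_1^2)Q^+.\ee
\end{pro}

\nd Apply Corollary \ref{weights} to $\Phi^+$, with $\theta=a_1^2$, $\beta=a_2^2$ and
$$\d=a_2^2-b_1^2=a_1^2a_2^2-b_1^2b_2^2.$$
Then $\theta-\d=b_2^2$ and $\beta-\d=b_1^2$. So $t=\frac{b_1b_2}{a_1a_2}$, and
$$\frac{\d}{1+t}=a_1a_2(a_1a_2-b_1b_2)=a_1a_2\cos\frac{\a_1+\a_2}2.$$
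Together with \eqref{low} this gives \eqref{oneplus}.

For \eqref{oneminus}, apply the corollary to $\Phi^-$, with $\theta=a_1^2$, $\beta=b_2^2$ and $\d=b_2^2-b_1^2=a_1^2b_2^2-a_2^2b_1^2$. Now $t=\frac{a_2b_1}{a_1b_2}$, and $\frac\d{1+t}=a_1b_2(a_1b_2-a_2b_1)=a_1b_2\sin\frac{\a_2-\a_1}2$.\qed

\subsection{Size minimality}

\noindent\textbf{Proof of Theorem \ref{ineq}.} Here $b_1=b_2$, so the right-hand side of \eqref{oneplus} vanishes. By \eqref{KH} and \eqref{exI},
\be \ex(\Sigma)+2\cos\a\,|K^+|\ge0.\ee
Take the group of case (a), with any $m\in(0,2]$ such that $m\ge2\cos\a$. By Proposition \ref{cover}, every polyhedral competitor has nonnegative excess. Let $T$ be as in the theorem. Its reduction modulo 4 has mass at most $\H^2(T_{\rm odd})+m\H^2(T_{\rm even})$. By Lemma \ref{red}, this is at least $2\pi$. We let $m$ decrease to $2\cos\a$, and get \eqref{weighted}.

To see that the constant is optimal, we use the competitor of Lawlor \cite{La94}, in a form suited to Dirichlet integrals. Fix $0\le m<2\cos\a$, and write $a=a_1=a_2$, $b=b_1=b_2$. On the annulus $A_R=\{1\le|\zeta|\le R\}$, set
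$$\psi(\zeta)=\frac{R^2}{R^2-1}\Big(\frac1{|\zeta|^2}-\frac1{R^2}\Big)\zeta,\qquad\phi_s(\zeta)=\zeta+(s-1)\psi(\zeta).$$
Then $\phi_s=s\zeta$ on the inner circle and $\phi_s=\zeta$ on the outer one. We have $\int_{A_R}\mbox{div}\,\psi=-2\pi$, and $\int_{A_R}|\nabla\psi|^2\to2\pi$ as $R\to\infty$. Hence
\be\label{ann} \frac12\int_{A_R}|\nabla\phi_s|^2=\pi R^2+\pi(s^2-4s+2)+o(1).\ee

Take $s=\frac4{2+m}>1$. Let $T$ be the sum of the images of $A_R$ under the two maps $(a\phi_s,\pm b\phi_0)$, and of twice the disk of radius $as$ in the $(x_1,x_2)$-plane. Then $\partial T=\partial((P^1+P^2)\llcorner B_R)$. The map $\phi_0$ is odd and injective for $|\zeta|>1$, and $\phi_s$ is odd and does not vanish. So the two annuli are embedded, and they meet each other and the disk only along the boundary of the disk. The area of a map is at most half its Dirichlet integral. Thus \eqref{ann} gives
\be\label{beat}\begin{split} \H^2(T_{\rm odd})+m\H^2(T_{\rm even})&\le2\pi R^2+\pi\big(4-8a^2s+(2+m)a^2s^2\big)+o(1)\\&=2\pi R^2+4\pi\Big(1-\frac{2+2\cos\a}{2+m}\Big)+o(1).\end{split}\ee
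This is less than $2\pi R^2$ for $R$ large. We rescale to the unit ball.\qed

\noindent\textbf{Proof of Theorem \ref{main}.} Suppose first that $\a_1=\a_2=\a$. Since the planes are distinct, $0<\a\le\frac\pi2$. A cost is at least 1 on odd integers, and at least $\omega(2)$ on nonzero even integers. If $2\cos\a\le\omega(2)$, Theorem \ref{ineq} shows that $P^1+P^2$ is $\omega$-minimizing. If $2\cos\a>\omega(2)$, take the current in \eqref{beat} with $m=\omega(2)$. It has multiplicities 1 and 2 only, so $\M_\omega(T)<2\pi R^2$.

Suppose next that $\a_1\ne\a_2$. By Morgan's theorem \cite{Mo82}, which is the 2-dimensional case of the angle criterion \cite{La89}, $P^1+P^2$ does not minimize mass. So there is an integral current $T$ with the same boundary as $(P^1+P^2)\llcorner B_1$ and $\M(T)<2\pi$. Then $\M_\omega(T)<2\pi$ as well.

For size we have $\omega(2)=1$, and $2\cos\a\le1$ means that $\a\ge\frac\pi3$.\qed

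\subsection{Almgren minimality}

In this subsection we use the group of case (b). Let $\varphi$ be a deformation in $B_r$. The chain $\varphi_\sharp(C\llcorner B_r)$ has the same boundary as $C\llcorner B_r$. All nonzero coefficients have norm 1, so its mass is at most $\H^2(\varphi(E\cap B_r))$. By Proposition \ref{cover}, \eqref{KH} and \eqref{exI}, every polyhedral competitor satisfies
\be\label{F} 2\ex(T)\ge F:=\I+2a_1a_2|H^+|+2a_1b_2|H^-|.\ee

\noindent\textbf{Proof of Theorem \ref{alm}.} $1^\circ$ By Lemma \ref{red} it is enough to prove that $F\ge0$ for every polyhedral competitor.

Keep the surface $\Sigma$ and the four functions $X_j,Y_j$ fixed. Regard $F$ as a function of $(c_1,c_2)$, through $a_j^2=\frac{1+c_j}2$ and $b_j^2=\frac{1-c_j}2$. The value we need is at $c_j=\cos\a_j$. The term $\I$ is affine in $(c_1,c_2)$. The coefficients $2a_1a_2=\sqrt{(1+c_1)(1+c_2)}$ and $2a_1b_2=\sqrt{(1+c_1)(1-c_2)}$ are concave. So $F$ is concave.

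The region $\{c_1\ge c_2\ge0,\ 9c_1+5c_2\le7\}$ is the triangle with vertices $(0,0)$, $(\frac12,\frac12)$ and $(\frac79,0)$. It is enough to check these three points. The proofs of \eqref{low} and Proposition \ref{one} use only the types of $X_j$ and $Y_j$, so these estimates hold at each of them.

At $(0,0)$, \eqref{low} gives $\I\ge0$.

At $(\frac12,\frac12)$, \eqref{oneplus} gives $\I+2a_1a_2|H^+|\ge0$.

At $(\frac79,0)$ we have $a_1^2=\frac89$, $b_1^2=\frac19$ and $a_2^2=b_2^2=\frac12$. Then $2a_1a_2=2a_1b_2=\frac43$, and \eqref{low} gives
$$F\ge\sum_\pm\Big(\frac7{18}Q^\pm+\frac49\e^2+\frac12\e_\pm^2+\frac43|H^\pm|\Big).$$
Apply Corollary \ref{weights} to $\Phi^\pm$, with $\theta=\frac49$, $\beta=\frac12$ and $\d=\frac7{18}$. Here $t=\frac16$ and $\frac{4\d}{1+t}=\frac43$. So both terms of the sum are nonnegative.

It remains to check the last assertion of $1^\circ$. Since the cosine decreases, we may suppose that $\a_1+\a_2=\frac\pi2+\arccos\frac79$. Then $\a_1\ge\arccos\frac79$, so $9\sin\a_1\ge4\sqrt2>5$. Along this segment the derivative of $9\cos\a_1+5\cos\a_2$ with respect to $\a_1$ is $5\sin\a_2-9\sin\a_1<0$. The value at $\a_1=\arccos\frac79$ is 7, and the assertion follows.

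\medskip

$2^\circ$ The hypothesis gives $\a_1\ge\frac\pi6$ and $\a_2-\a_1\le\frac\pi3$. Hence
\be\label{cond} 2\cos\frac{\a_1+\a_2}2\le1\qquad\mbox{and}\qquad2\sin\frac{\a_2-\a_1}2\le1.\ee
The chain $T=\varphi_\sharp C$ is a polyhedral competitor, and its faces with odd coefficient form the set $S$. Orient $S$ as in the statement. Along each edge, half of the faces of $S$ induce each of the two orientations. In the construction of Section 3 we pair faces that induce opposite orientations. Then $\Sigma$ is oriented.

The linear parts of $\Phi^+$ and $\Phi^-$ agree on the first end, and differ by a reflection on the second. So the harmonic replacement of one of these two maps has degree $\pm2$. Its multiplicity is at least 2 almost everywhere. By Lemma \ref{mult} and \eqref{triv}, its relative energy is nonnegative. Thus $Q^-\ge0$ or $Q^+\ge0$.

In the first case \eqref{oneplus} and \eqref{cond} give $F\ge0$. In the second case \eqref{oneminus} and \eqref{cond} do. By \eqref{F} we get $\ex(T)\ge0$, and so $\H^2(\varphi(E\cap B_r))\ge2\pi r^2$.\qed

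\section{Perspectives}

\subsection{The rest of Morgan's conjecture}

Each of the two estimates in Proposition \ref{one} has the constant that the conjecture predicts. Each of them, however, uses the whole term $a_1^2\e^2$ of \eqref{low}. This does no harm when the two angles are equal, or when one of $Q^+$ and $Q^-$ is nonnegative. In the remaining case $\Sigma$ is not orientable, and both harmonic maps have holes. We then divided this term between the two estimates, and this division produces $129^\circ$ in place of $120^\circ$. To finish the proof along these lines, one would need a good lower bound for the sum in Corollary \ref{pos} when $Q^+$ and $Q^-$ are both negative. We have not proved such a bound.

\subsection{Other coefficients and dimensions}

The surface $\Sigma$ was obtained by reduction modulo 2. So the argument says nothing about currents modulo 3, where Lawlor's disk is also an admissible competitor. It would be interesting to know whether $\frac\pi3$ is still the critical angle there. For planes of dimension at least 3, area is no longer a sum of Dirichlet integrals, and the step of harmonic replacement needs a substitute.

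\end{document}
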